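\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[mathcal]{eucal}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\aug}{\mathfrak{a}}

\begin{document}

\title[Hausdorff spectra by counting commutators]{The Hausdorff spectra of free pro-$p$ groups by counting commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  De las Heras, Klopsch and Thillaisundaram proved that, with respect
  to the lower $p$-series, every number in $[0,1]$ is the Hausdorff
  dimension of a closed subgroup of $G$, whenever $G$ is a finitely
  generated non-abelian direct product of free pro-$p$ groups.  We
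  give a short proof, which treats all primes and any number of
  factors at once.  Beyond basic commutator calculus it uses only
  Witt's dimension formula.

  The argument also applies to non-soluble Demushkin groups, a case
  which these authors left open.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $G$ be an infinite finitely generated pro-$p$
group.  Its \emph{lower $p$-series} $\mathcal{L}$ consists of the open
normal subgroups
\[
  P_1(G) = G \quad \text{and} \quad
  P_{n+1}(G) = \overline{P_n(G)^p \, [P_n(G),G]} \quad
  \text{for $n \in \N$.}
\]
Like any filtration series, $\mathcal{L}$ determines a metric on $G$
and hence a notion of Hausdorff dimension.  By work of
Abercrombie~\cite{Ab94} and of Barnea and Shalev~\cite{BaSh97}, a
closed subgroup $H$ has dimension
\[
  \hdim_G^{\mathcal{L}}(H) = \varliminf_{n \to \infty}
  \frac{\log \lvert H P_n(G) : P_n(G) \rvert}
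       {\log \lvert G : P_n(G) \rvert}.
\]
The dimension is called \emph{strong} if the lower limit is a limit.
The dimensions of all closed subgroups make up the \emph{Hausdorff
spectrum} $\hspec^{\mathcal{L}}(G) \subseteq [0,1]$.

This spectrum is finite when $G$ is $p$-adic
analytic~\cite[Thm.~1.5]{HeKlTh24}, and the converse is asked for
in~\cite{KlThZu19}.  Free pro-$p$ groups are a natural test case.
For the Frattini series and the Zassenhaus series they were dealt with
by Garaialde Oca\~na, Garrido and Klopsch~\cite{GaGaKl20}.  For the
lower $p$-series, de las Heras, Klopsch and Thillaisundaram obtained
the following result~\cite[Thm.~1.1]{HeKlTh25}.  Our purpose is to
give a simpler proof of it.

\begin{theorem} \label{thm:free}
  Suppose that $F_1, \ldots, F_r$ are free pro-$p$ groups of finite
  rank, not all abelian.  Then $G = F_1 \times \ldots \times F_r$
  satisfies $\hspec^{\mathcal{L}}(G) = [0,1]$.
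\end{theorem}

The proof in~\cite{HeKlTh25}, the only earlier one known to us, passes
to Lazard's mixed Lie algebra of a free pro-$p$ group, whose structure
is exceptional for $p=2$.  A theorem of Bahturin and
Olshanskii~\cite{BaOl15} on subalgebras of free Lie algebras is
transferred to this setting and used to build subalgebras of
prescribed density.  These are lifted to subgroups by Hall's
collection process, and a further step deals with direct products.

We construct the subgroups directly, and never need to identify their
Lie algebras.  In a free pro-$p$ group $F$ on $x_1, \ldots, x_d$,
consider the commutators $[x_i, {}_k\, x_d] \in P_{k+1}(F)$, for $i<d$
and $k \ge 0$, and give them the weights $k+1$.  Together they
generate almost all of~$F$.  On the other hand,
\[
  \sum_{i=1}^{d-1} \sum_{k=0}^\infty d^{-(k+1)} = 1,
\]
so every finite part of this sum is less than~$1$.  A crude count of
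commutators then shows that finitely many of these elements can only
generate a subgroup of dimension~$0$.  Adjoining elements greedily
produces every dimension in between.

Several of the ideas have precedents.  The last step is a variant of
the interval theorem of Klopsch, Thillaisundaram and
Zugadi-Reizabal~\cite[Thm.~5.4]{KlThZu19}; a similar induction, for
Lie algebras, proves~\cite[Thm.~2.6]{HeKlTh25}.  The plan of applying
the interval theorem inside a normal subgroup of dimension~$1$ is that
of~\cite{GaGaKl20}, where Lie methods are used to show that all
finitely generated closed subgroups of infinite index have
dimension~$0$ for the Zassenhaus series.  We avoid a statement of this
kind by working in one explicit subgroup, which is not closed.  Its
generators are modelled on those of Lazard's elimination
theorem~\cite[Ch.~II, \S 2.9]{Bo89}.  Controlling growth by a weighted
sum over generators is familiar from Golod--Shafarevich theory and,
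for Lie subalgebras, from~\cite{BaOl15}.  None of these results is
assumed below.

\medskip

The corresponding problem for non-soluble Demushkin groups is posed
in~\cite[Sec.~1]{HeKlTh25}.  Given two standard facts about these
groups, it is settled by a small change to our generating set.  For
the Zassenhaus series the analogous statement is in~\cite{GaGaKl20}.

\begin{theorem} \label{thm:Demushkin}
  Suppose that each of the finitely generated pro-$p$ groups
  $E_1, \ldots, E_r$ is free or Demushkin, and that they are not all
  soluble.  Then $G = E_1 \times \ldots \times E_r$ satisfies
  $\hspec^{\mathcal{L}}(G) = [0,1]$.
\end{theorem}

\noindent \textit{Notation.}  Subgroups are not assumed to be closed.
We write $\langle Y \rangle$ for the abstract subgroup generated
by~$Y$, and a \emph{finitely generated subgroup} is one of this form
with $Y$ finite.  For pro-$p$ groups, finite generation has its usual
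topological meaning.  Commutators $[x,y] = x^{-1}y^{-1}xy$ are
left-normed, and $[x, {}_k\, y] = [x,y,\ldots,y]$ has $k \ge 0$
entries~$y$.

The ambient group is always called~$G$.  We abbreviate $P_n = P_n(G)$
and put
\[
  \ell_n(H) = \log_p \lvert H P_{n+1} : P_{n+1} \rvert
  \qquad \text{for $H \le G$ and $n \in \N_0$.}
\]
Thus
$\hdim_G^{\mathcal{L}}(\overline{H}) = \varliminf
\ell_n(H)/\ell_n(G)$.  By definition, $P_n/P_{n+1}$ is an elementary
abelian central subgroup of $G/P_{n+1}$, so the exponent of
$G/P_{n+1}$ divides~$p^n$.  We also use that
$[P_m,P_n] \le P_{m+n}$; see~\cite[Prop.~1.16]{DDMS99}.

\medskip

\noindent \textit{Organisation.}  Section~\ref{sec:free} contains the
complete proof of Theorem~\ref{thm:free}.  The additions needed for
Theorem~\ref{thm:Demushkin} are made in Section~\ref{sec:Demushkin}.

\section{Free pro-\texorpdfstring{$p$}{p} groups} \label{sec:free}

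Throughout this section, $G$ is an infinite finitely generated pro-$p$
group.  We need a lower bound for $\ell_n(G)$, an upper bound for
certain subgroups, and a way of interpolating between the two.

The lower bound is classical.  Let $L_m$ be the span of the Lie
commutators of length $m$ in the generators of the free associative
algebra $\F_p\langle X_1, \ldots, X_d \rangle$.  Witt's
formula~\cite[Part~I, Ch.~IV, Thm.~4.2]{Se92} states that
$\sum_{m \mid n} m \dim L_m = d^n$ for all $n \in \N$.

\begin{lemma} \label{lem:lower}
  If $G$ maps onto a free pro-$p$ group of rank $d$, then
  $\ell_n(G) \ge d^n/n$ for all $n \in \N$.
\end{lemma}

\begin{proof}
  Let $\aug$ be the ideal of
  $\F_p\langle\!\langle X_1, \ldots, X_d \rangle\!\rangle$ generated
  by $X_1, \ldots, X_d$.  As $1 + \aug$ is a pro-$p$ group, there is a
  continuous homomorphism $\varphi \colon G \to 1 + \aug$ whose image
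  contains every $1+X_i$.  For $a \in \aug^m$ and $b \in \aug$ we have
  \[
    (1+a)^p = 1 + a^p \quad \text{and} \quad
    [1+a,1+b] \equiv 1 + (ab-ba) \pmod{\aug^{m+2}}.
  \]
  By induction, $\varphi(P_m) \subseteq 1 + \aug^m$, and
  $g \mapsto \varphi(g) - 1$ induces a homomorphism
  $P_m/P_{m+1} \to \aug^m/\aug^{m+1}$ whose image contains every
  left-normed Lie commutator of length $m$ in the~$X_i$.  These
  span~$L_m$, so $\ell_n(G) \ge \sum_{m \le n} \dim L_m \ge d^n/n$.
\end{proof}

The upper bound holds in any group~$G$, and it does not require the
generators to be independent in any sense.

\begin{lemma} \label{lem:upper}
  Let $\rho > 1$, and let $(y_i)_{i \in I}$ be an infinite family of
  elements $y_i \in P_{w_i}$, with weights $w_i \in \N$ such that
  $\sum_{i \in I} \rho^{-w_i} \le 1$.  Then every finitely generated
  subgroup $K \le \langle y_i \mid i \in I \rangle$ satisfies
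  $\ell_n(K) = o(\rho^n/n)$ as $n \to \infty$.
\end{lemma}

\begin{proof}
  Enlarging $K$, we may assume that
  $K = \langle y_i \mid i \in J \rangle$ with $J \subseteq I$ finite.
  As $J \ne I$, we have $\sum_{i \in J} \rho^{-w_i} < 1$.  Hence there
  is $\sigma \in (1,\rho)$ with
  $\theta = \sum_{i \in J} \sigma^{-w_i} < 1$.

  Let $Q$ be the image of $K$ in the finite $p$-group $G/P_{n+1}$.
  Its lower central factor $\gamma_m(Q)/\gamma_{m+1}(Q)$ is abelian,
  has exponent at most $p^n$, and is generated by the images of the
  commutators $[y_{i_1}, \ldots, y_{i_m}]$ with
  $i_1, \ldots, i_m \in J$.  Such a commutator is trivial in $Q$
  unless $w_{i_1} + \ldots + w_{i_m} \le n$, and the number of
  $m$-tuples satisfying this inequality is at most
  \[
    \sum_{i_1, \ldots, i_m \in J}
    \sigma^{\, n - w_{i_1} - \ldots - w_{i_m}} = \sigma^n \theta^m.
  \]
  Therefore
  $\ell_n(K) = \log_p \lvert Q \rvert \le n \sigma^n \sum_{m \ge 1}
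  \theta^m = o(\rho^n/n)$.
\end{proof}

Next comes the variant of~\cite[Thm.~5.4]{KlThZu19} mentioned in the
introduction.  It is essential for us that $N$ need not be closed.

\begin{proposition} \label{pro:interval}
  Suppose that $N \le G$ satisfies $\ell_n(N)/\ell_n(G) \to 1$, while
  $\ell_n(K)/\ell_n(G) \to 0$ for every finitely generated subgroup
  $K \le N$.  Then $\hspec^{\mathcal{L}}(G) = [0,1]$.
\end{proposition}

\begin{proof}
  The trivial subgroup has dimension~$0$, so let $\alpha \in (0,1]$.
  Put $K_0 = 1$.  For $n \in \N$, put
  $K_n = \langle K_{n-1}, Z_n \rangle$, where $Z_n$ is a finite subset
  of $N \cap P_n$ of least size such that
  \begin{equation} \label{equ:above}
    \ell_n(K_n) \ge \alpha \, \ell_n(N).
  \end{equation}
  This inequality is trivial for $n=0$.  If it holds for $n-1$, then
  it can be achieved for~$n$, because adjoining a transversal for
  $N \cap P_{n+1}$ in $N \cap P_n$ would give
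  \[
    \ell_n(K_n) = \ell_{n-1}(K_{n-1}) + \big( \ell_n(N) -
    \ell_{n-1}(N) \big) \ge \alpha \, \ell_n(N).
  \]
  Modulo $P_{n+1}$, each element of $Z_n$ is central of order at
  most~$p$, so omitting it lowers $\ell_n(K_n)$ by at most~$1$.  By
  minimality,
  \begin{equation} \label{equ:below}
    \ell_n(K_n) < \alpha \, \ell_n(N) + 1 \qquad
    \text{whenever $Z_n \ne \varnothing$.}
  \end{equation}

  Let $H = \bigcup_n K_n \le N$.  Since $Z_m \subseteq P_{n+1}$ for
  $m > n$, we have $\ell_n(H) = \ell_n(K_n)$ for all~$n$.  Thus
  \eqref{equ:above} gives
  $\hdim_G^{\mathcal{L}}(\overline{H}) \ge \alpha > 0$.  By
  hypothesis, $H$ is then not finitely generated, so infinitely many
  $Z_n$ are non-empty.  As $\ell_n(G) \to \infty$, it follows
  from~\eqref{equ:below} that
  $\hdim_G^{\mathcal{L}}(\overline{H}) = \alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
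  Let $d \ge 2$ be the largest of the ranks of the factors.  By
  Lemma~\ref{lem:lower}, we have $\ell_n(G) \ge d^n/n$.

  Fix $j \in \{1, \ldots, r\}$ and choose topological generators
  $x_1, \ldots, x_d$ of~$F_j$, allowing some of them to be trivial.
  Put $z_j = x_d$ and
  \[
    N_j = \langle y_{i,k} \mid 1 \le i < d, \; k \in \N_0 \rangle,
    \qquad \text{where} \quad y_{i,k} = [x_i, {}_k\, x_d] \in P_{k+1}.
  \]
  From $y_{i,0} = x_i$ and $y_{i,k}^{\, z_j} = y_{i,k} \, y_{i,k+1}$
  we see that
  \begin{enumerate}
  \item[(a)] $\langle N_j, z_j \rangle$ is dense in the $j$th factor,
    and $N_j^{\, z_j} \subseteq \overline{N_j}$.
  \end{enumerate}
  Since $(d-1) \sum_{k \ge 0} d^{-(k+1)} = 1$, Lemma~\ref{lem:upper}
  with $\rho = d$ shows that
  \begin{enumerate}
  \item[(b)] $\ell_n(K) = o(\ell_n(G))$ for every finitely generated
    subgroup $K \le N_j$.
  \end{enumerate}

  Now let $N = N_1 \times \ldots \times N_r$.  By~(a), the image of
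  $N$ in the finite group $G/P_{n+1}$ is normal, and the quotient is
  generated by the images of $z_1, \ldots, z_r$.  These commute and
  have order at most~$p^n$.  Hence
  $0 \le \ell_n(G) - \ell_n(N) \le rn = o(\ell_n(G))$.  A finitely
  generated subgroup $K \le N$ lies in the product of its projections
  $K_j \le N_j$, which are finitely generated.  So (b) gives
  $\ell_n(K) \le \sum_j \ell_n(K_j) = o(\ell_n(G))$, and
  Proposition~\ref{pro:interval} applies.
\end{proof}

\section{Demushkin groups} \label{sec:Demushkin}

We turn to Theorem~\ref{thm:Demushkin}.  Demushkin groups with at most
two generators are soluble.  Let $E$ be a Demushkin group with minimal
number of generators $d \ge 3$, and define $\rho(E) > 2$ by
$\rho(E) + \rho(E)^{-1} = d$.  We quote two facts, both valid for all
primes.

First, the normal forms of Demushkin, Serre and Labute for the
defining relator (see~\cite{La67} or~\cite[Ch.~III, \S 9]{NSW08})
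provide topological generators $x_1, \ldots, x_d$ of $E$ such that
\begin{equation} \label{equ:relation}
  [x_{d-1},x_d] \in \overline{\langle x_1, \ldots, x_{d-1} \rangle}.
\end{equation}
Indeed, each normal form ends in $[x_{d-1},x_d]$ and involves $x_d$
nowhere else.

Second, let $D_m(E)$, $m \in \N$, be the Zassenhaus series of $E$, and
put $c_m = \log_p \lvert D_m(E) : D_{m+1}(E) \rvert$.  The
Jennings--Lazard formula and the known Hilbert series of the graded
group algebra of $E$ give
\begin{equation} \label{equ:Hilbert}
  \prod_{m=1}^\infty \Big( \frac{1-t^{pm}}{1-t^m} \Big)^{c_m}
  = \frac{1}{1-dt+t^2};
\end{equation}
see~\cite[Thm.~2.1 and Sec.~5]{MiRoTa16}.

\begin{lemma} \label{lem:lower-Demushkin}
  If the finitely generated pro-$p$ group $G$ maps onto $E$, then
  $\ell_n(G) \ge \rho(E)^n/n$ for all $n \in \N$.
\end{lemma}

\begin{proof}
  Taking logarithms in~\eqref{equ:Hilbert} and comparing coefficients
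  of $t^n$, we find
  \[
    \rho(E)^n + \rho(E)^{-n}
    = \sum_{m \mid n} m c_m - \sum_{pm \mid n} pm c_m
    \le n \sum_{m \le n} c_m.
  \]
  As $P_{n+1}$ maps into $D_{n+1}(E)$, the last sum is at most
  $\ell_n(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Demushkin}]
  If $E_j$ is a non-soluble Demushkin group, put $\rho_j = \rho(E_j)$.
  If $E_j$ is free and non-abelian, let $\rho_j$ be its rank.  The
  remaining factors can be generated by two elements, and for these we
  put $\rho_j = 2$.  The maximum $\rho$ of the $\rho_j$ is attained at
  a non-soluble factor, so $\ell_n(G) \ge \rho^n/n$ by
  Lemmas~\ref{lem:lower} and~\ref{lem:lower-Demushkin}.

  The last paragraph of the proof of Theorem~\ref{thm:free} uses only
  (a), (b) and $n = o(\ell_n(G))$.  It therefore suffices to find, in
  each $E_j$, a subgroup $N_j$ and an element $z_j$ satisfying (a)
  and~(b).  If $E_j$ is free or soluble, we take $\rho_j$ generators
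  and define $N_j$ and $z_j$ as before.  Then (a) holds, and (b)
  follows from Lemma~\ref{lem:upper} because
  $(\rho_j - 1)/(\rho - 1) \le 1$.

  Otherwise, choose generators $x_1, \ldots, x_d$ of $E_j$ as
  in~\eqref{equ:relation}, and put $z_j = x_d$ and
  \[
    N_j = \langle x_{d-1}, \; [x_i, {}_k\, x_d] \mid
    1 \le i \le d-2, \; k \in \N_0 \rangle.
  \]
  By~\eqref{equ:relation}, the element
  $x_{d-1}^{\, z_j} = x_{d-1} [x_{d-1},x_d]$ lies in $\overline{N_j}$,
  so (a) holds again.  Give $x_{d-1}$ the weight $1$ and
  $[x_i, {}_k\, x_d]$ the weight $k+1$.  Since
  $d - 2 = (\rho_j-1)^2/\rho_j$, the sum in Lemma~\ref{lem:upper} is
  \[
    \frac{1}{\rho} + \frac{d-2}{\rho-1}
    \le \frac{1}{\rho_j} + \frac{d-2}{\rho_j-1} = 1,
  \]
  and (b) follows.
\end{proof}

\end{document}
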